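\documentclass[11pt]{amsart}
\usepackage{amssymb}

\newtheorem{Thm}{Theorem}
\newtheorem{Cor}[Thm]{Corollary}
\newtheorem*{Claim}{Claim}
\theoremstyle{definition}
\newtheorem{qst}[Thm]{Question}
\newtheorem{rmk}[Thm]{Remark}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\N}{\mathbb{N}}
\newcommand{\T}{\mathbb{T}}
\newcommand{\Zh}{\mathcal{Z}}
\newcommand{\K}{\mathcal{K}}
\newcommand{\F}{\mathcal{F}}
\newcommand{\G}{\mathcal{G}}
\newcommand{\Oi}{\mathcal{O}_\infty}
\newcommand{\id}{\operatorname{id}}
\newcommand{\Aut}{\operatorname{Aut}}
\newcommand{\low}{\operatorname{low}}
\newcommand{\supp}{\operatorname{supp}}
\newcommand{\ep}{\varepsilon}

\title[Exotic actions of compact groups and amenable Lie groups]{Exotic actions of compact groups and amenable Lie groups on classifiable $C^*$-algebras}
\author{Claude}
\date{Autonomous unpublished manuscript}

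\begin{document}

\begin{abstract}
We show that every amenable Lie group of positive dimension, every infinite compact group and every non-discrete solvable group has an outer action on a classifiable $C^*$-algebra with a unique trace whose crossed product is simple but not $\Zh$-stable. For non-discrete abelian groups and non-trivial compact connected groups, we show that every simple separable unital nuclear infinite dimensional $C^*$-algebra is an approximate retract of a corner of a simple crossed product of a $\Zh$-stable algebra. In particular, $SU(2)$ acts on a Kirchberg algebra so that the fixed point algebra is simple and has both a finite and an infinite projection.
\end{abstract}

\maketitle

A $C^*$-algebra is called classifiable if it is simple, separable, nuclear, $\Zh$-stable and satisfies the Universal Coefficient Theorem (UCT). The name comes from the classification of these algebras by $K$-theory and traces; see \cite{EGLN,TWW} for the unital stably finite case. The examples of Villadsen, R{\o}rdam and Toms (\cite{Villadsen,Rordam-proj,Toms}) show that $\Zh$-stability does not follow from the other conditions. One therefore wants to know which constructions preserve it, and crossed products by amenable groups are the main test case.

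For a countable discrete amenable group, a great deal is now known. Every action of such a group on a simple separable nuclear $\Zh$-stable $C^*$-algebra $B$ is equivariantly $\Zh$-stable, that is, cocycle conjugate to its tensor product with the trivial action on $\Zh$, in each of the following cases.
\begin{enumerate}
\item $B$ has finitely many rays of extremal traces, possibly none. See \cite[Theorem 5.20]{Szabo}, and \cite{MS} for earlier results.
\item $B$ is unital and stably finite. See the recent preprint \cite{OAI}, which removed the restrictions on traces in earlier work such as \cite{GHV}, and \cite{Gardella} for an extension to amenable actions.
\end{enumerate}
The crossed product is then $\Zh$-stable as well. Hirshberg showed in \cite{Hirshberg} that the circle behaves differently: it acts on a unital classifiable algebra with a simple crossed product which is not $\Zh$-stable. His action is dual to an automorphism of a Villadsen-type algebra. He asked whether there is such an example with a unique trace, and whether there is one for $\R$.

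That example leaves open two broader problems: which groups have such exotic actions, and how irregular the crossed product can be. This paper addresses both. Theorem~\ref{thm:groups} gives exotic actions for a class of groups which contains all non-discrete amenable Lie groups and all infinite compact groups. Within this class the dividing line is exactly discreteness (Corollary~\ref{cor:discrete}). Theorem~\ref{thm:universal} shows that for non-discrete abelian groups and non-trivial compact connected groups, the crossed product can be made at least as irregular as any prescribed simple unital nuclear $C^*$-algebra. Hirshberg's two questions are answered along the way (see also Remark~\ref{rmk:flows}). We do not reach every non-discrete amenable group; see Question~\ref{q:all}.

Examples are easier to find if one asks for less. If $G$ contains a circle, one can induce Hirshberg's action to $G$, but the induced algebra is not simple unless $G=\T$. The gauge action of $\T^2$ on an irrational rotation algebra has the compact operators as its crossed product, but it is not outer. The difficulty is to make the algebra and the crossed product simple at the same time, with an outer action, when there is no dual group to work with.

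In this paper, groups are locally compact and second countable, and actions are point-norm continuous. An action $\beta$ is outer if $\beta_s$ is outer for every $s\neq e$. Traces are lower semicontinuous and take values in $[0,\infty]$. An algebra has a unique trace if, up to scaling, it has exactly one nonzero densely finite trace. We write $[a]$ for the Cuntz class of $a$, $\K$ for the compact operators, $V_\infty$ for $\ell^\infty(V)/c_0(V)$, and $V_\omega$ for the norm ultrapower. Following \cite{BS}, a unital homomorphism $j\colon V\to D$ is sequentially split if there is a homomorphism $r\colon D\to V_\infty$ such that $r\circ j$ is the constant embedding. In that case $\Zh$-stability, strict comparison, stable rank one, real rank zero and pure infiniteness all pass from $D$ to $V$ (\cite{BS}).

\begin{Thm}\label{thm:groups}
Let $G$ be a non-discrete group which satisfies one of the following conditions.
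\begin{itemize}
\item[(i)] $G$ is an amenable Lie group.
\item[(ii)] $G$ is amenable and almost connected; for instance, $G$ is compact.
\item[(iii)] $G$ has a dense subgroup which is amenable as a discrete group; for instance, $G$ is solvable.
\end{itemize}
Then there are a classifiable $C^*$-algebra $B$ with a unique trace and an outer action $\beta\colon G\to\Aut(B)$ such that $B\rtimes_\beta G$ is simple and does not have strict comparison. In particular, $B\rtimes_\beta G$ is not $\Zh$-stable. If $G$ is compact then $B$ is unital.
\end{Thm}

\begin{Thm}\label{thm:universal}
Let $G$ be a non-discrete abelian group or a non-trivial compact connected group. Let $V$ be any simple separable unital nuclear infinite dimensional $C^*$-algebra. Then there are a simple separable nuclear $\Zh$-stable $C^*$-algebra $B$, an outer action $\beta\colon G\to\Aut(B)$ with simple crossed product, a projection $p\in B\rtimes_\beta G$, and a sequentially split unital embedding
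\[
j\colon V\to p(B\rtimes_\beta G)p\, .
\]
If $V$ satisfies the UCT then $B$ is classifiable. If $G$ is compact then $B$ is unital, and the corner above is the fixed point algebra $B^\beta$.
\end{Thm}

\begin{Cor}\label{cor:discrete}
Let $G$ be a group satisfying (i), (ii) or (iii). The following are equivalent.
\begin{enumerate}
\item $G$ is discrete.
\item Every action of $G$ on a classifiable $C^*$-algebra with a unique trace is equivariantly $\Zh$-stable.
\item Every simple crossed product of such an algebra by an outer action of $G$ is $\Zh$-stable.
\end{enumerate}
\end{Cor}

\begin{Cor}\label{cor:kirchberg}
Every non-trivial compact connected group has an outer action on a unital UCT Kirchberg algebra whose fixed point algebra is simple and contains both an infinite projection and a nonzero finite projection.
\end{Cor}

\begin{proof}[Proof of Corollaries \ref{cor:discrete} and \ref{cor:kirchberg}]
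In Corollary~\ref{cor:discrete}, (1) implies (2) by \cite[Theorem 5.20]{Szabo}, (2) clearly implies (3), and (3) implies (1) by Theorem~\ref{thm:groups}.

By \cite{Rordam-proj} there is a simple separable unital nuclear UCT algebra $V$ with an infinite projection and a nonzero finite projection $P$. Apply Theorem~\ref{thm:universal}. Since $B$ is simple, $\Zh$-stable and contains $V$, it is purely infinite (\cite{Rordam-Z}). The algebra $B^\beta$ is simple, so the splitting $B^\beta\to V_\infty$ is injective. As $P$ is finite in $V_\infty$, the projection $j(P)$ is finite in $B^\beta$.
\end{proof}

\begin{proof}[Proof of Theorems \ref{thm:groups} and \ref{thm:universal}]
The two theorems come from one construction, which we outline first. Let $\Gamma$ be a countable amenable subgroup of $G$ whose closure is cocompact and not discrete. The group $G$ acts on $A=C_0(G)\rtimes\Gamma$ by left translation. Since $\Gamma$ has many elements near $e$, the algebra $A$ is highly divisible, and $V\otimes A$ is much more regular than $V$. On the other hand, $A\rtimes G$ has $\K$ as a quotient, so $(V\otimes A)\rtimes G$ retains the irregularity of $V$.

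What is missing is simplicity. We use equivariant homomorphisms $A\to N_k\otimes A$, with $G$ acting trivially on $N_k$, which make a given element visible in every representation of $A$, and likewise for $A\rtimes G$. They preserve the class of a rank one projection. We then embed $N_k$ in the central sequence algebra of $V$. This gives almost multiplicative equivariant maps
\[
V\otimes A\longrightarrow V\otimes N_k\otimes A\longrightarrow V\otimes A\, ,
\]
and $B$ is a generalized inductive limit of these, in the sense of \cite{BK}. The maps play the role of the point evaluations in \cite{Hirshberg}.

Here are the ingredients in detail. All the groups in the two theorems are amenable, so full and reduced crossed products agree.

\begin{enumerate}
\item\label{it:group} We choose the following data. Their existence is Claim (A) below.
\begin{enumerate}
\item A countable amenable group $\Gamma$ with a homomorphism to $G$, which we omit from the notation. The closure $H$ of its image is cocompact.
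\item A compact normal subgroup $Y$ of $G$ such that $HY$ is normal. Thus $K=G/HY$ is a compact group.
\item A relatively compact set $\Lambda\subseteq G$ which contains $e$ and has dense image in $K$. Either $\Lambda=\{e\}$, or $\Gamma$ is a subgroup of $G$ normalized by $\Lambda$.
\item\label{it:section} For Theorem~\ref{thm:groups}: a compact set $S\subseteq G$ such that $SH$ has non-empty interior, and a relatively compact sequence $h_1,h_2,\ldots$ in $H$ such that the sets $Sh_i$ are pairwise disjoint.
\item\label{it:conn} For Theorem~\ref{thm:universal}: $\Gamma$ is free abelian, $Y$ is connected, $\Lambda=\{e\}$, and the algebra $A$ in (\ref{it:A}) is $\Zh$-stable.
\end{enumerate}
Fix increasing finite lists $F_k$ of elements of $\Lambda$, starting with $e$ and with repetitions allowed, whose normalized counting measures converge to the Haar measure of $K$. If $\Lambda=\{e\}$, take $F_k=(e)$.

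\item\label{it:A} Set $A=C_0(G)\rtimes\Gamma$, where $(u_\gamma fu_\gamma^*)(g)=f(g\gamma)$. Define $\alpha\colon G\to\Aut(A)$ by $\alpha_s(f)(g)=f(s^{-1}g)$ and $\alpha_s(u_\gamma)=u_\gamma$. For $g\in G$, let $\pi_g$ be the regular representation of $A$ on $\ell^2(\Gamma)$ at the point $g$:
\[
(\pi_g(f)\eta)(t)=f(gt)\eta(t)\, ,\qquad (\pi_g(u_\gamma)\eta)(t)=\eta(t\gamma)\, .
\]
The algebra $A$ is nuclear, and it satisfies the UCT by \cite{Tu}.

\item\label{it:hatA} We use a hat for crossed products by $G$, and for the maps between them induced by equivariant completely positive contractions. Identify $C_0(G)\rtimes G$ with $\K=\K(L^2(G))$, so that $\hat A=\K\rtimes\Gamma$. Fix a rank one projection $p_0\in\K$. If $G$ is compact, take the projection onto the constants. Let $\rho$ be the right regular representation of $G$. The identity on $\K$ and $u_\gamma\mapsto\rho(\gamma)$ define a homomorphism $\hat A\to\K$. It restricts to a character $\epsilon$ of $p_0\hat Ap_0$.

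\item\label{it:N} Set $\Omega=Y\times[0,1]^\Gamma$, with the right action $(y,\zeta)\gamma=(\gamma^{-1}y\gamma,\zeta(\gamma\,\cdot))$. Set $N=C(\Omega)\rtimes\Gamma$, where $(v_\gamma fv_\gamma^*)(\xi)=f(\xi\gamma)$. The fixed point $(e,0)$ gives a quotient map $N\to C^*(\Gamma)$, and the trivial representation then gives a character $\chi$ of $N$. Haar measure and Lebesgue measure give a faithful tracial state on $N$. Set $N_k=\bigoplus_{\lambda\in F_k}N$, and let $\tau_k$ be the average of the traces on the summands.

\item\label{it:psi} Define $\psi\colon A\to N\otimes A$, and $\theta_\lambda\in\Aut(A)$ for $\lambda\in\Lambda$, by
\begin{align*}
\psi(f)(y,\zeta,g)&=f(gy)\, ,&\psi(u_\gamma)&=v_\gamma\otimes u_\gamma\, ,\\
\theta_\lambda(f)(g)&=f(g\lambda)\, ,&\theta_\lambda(u_\gamma)&=u_{\lambda\gamma\lambda^{-1}}\, .
\end{align*}
The map $\psi$ is well defined because $g\gamma\cdot\gamma^{-1}y\gamma=gy\gamma$. Both maps are equivariant, with $G$ acting trivially on $N$. Set
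\[
\psi_k=\bigoplus_{\lambda\in F_k}\psi\circ\theta_\lambda\colon A\to N_k\otimes A\, .
\]

\item\label{it:V} In Theorem~\ref{thm:universal} the algebra $V$ is given. For Theorem~\ref{thm:groups} we use a version of Villadsen's algebras from \cite{Villadsen}. Set $r_0=1$, $d_0=2$ and
\[
r_{n+1}=r_n\big(1+(n+1)!\big)\, ,\qquad d_{n+1}=2r_n(n+1)!\, .
\]
Let $X_n=\prod_{i=0}^n\C\mathbb{P}^{d_i}$, which has real dimension $4r_n$. Let $\eta_i$ be the tautological line bundle over the $i$-th factor. Choose $x_n\in X_n$ so that for every $m$ the projections to $X_m$ of the points $x_n$, $n\geq m$, are dense. Let $\xi_0$ be the trivial line bundle over $X_0$. Omitting pullbacks, define a bundle of rank $r_{n+1}$ over $X_{n+1}$ by
\[
\xi_{n+1}=\xi_n\oplus\big((\xi_n)_{x_n}\otimes\C^{(n+1)!}\otimes\eta_{n+1}\big)\, .
\]
Let $V_n$ be the endomorphism algebra of $\xi_n$, and set $V=\varinjlim V_n$, with connecting maps $f\mapsto f\oplus(f(x_n)\otimes1\otimes1)$.

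\item\label{it:C} Set $C=V\otimes A$, with the action $\id\otimes\alpha$, again denoted by $\alpha$. Then $\hat C=V\otimes\hat A$. We often omit $\id_V$ from maps such as $\id_V\otimes\psi_k$ and $\id_V\otimes\pi_g$. If $E$ is $A$ or $\hat A$, and $x$ lies in a tensor product $E'\otimes E$, we set
\[
\low(x)=\inf\big\{\|(\id\otimes\sigma)(x)\| : \sigma\text{ is a nonzero representation of }E\big\}\, .
\]
Since $V$ is simple and nuclear, the ideals of $V\otimes E$ have the form $V\otimes I$. So if $x\in V\otimes E$ is positive and $\low(x)>c$, then $(x-c)_+$ is full. Both $A$ and $\hat A$ contain an element which has norm one in every nonzero representation. For $\hat A$ take $p_0$. For $A$ take $f\in C_c(G)$ with $0\leq f\leq1$ and $f=1$ on a compact set which meets every coset $gH$.
\end{enumerate}

We record the properties of the algebra $V$ in (\ref{it:V}). It is simple, by the choice of the points $x_n$, and it is nuclear and satisfies the UCT. Any tracial state of $V$ is within $2\|f\|/(n+1)!$ of $\operatorname{tr}f(x_n)$ on $f\in V_n$. Hence $V$ has a unique tracial state $\tau_V$. Recall that over a finite complex $X$, one vector bundle embeds in another if its rank is smaller by at least $\frac12\dim X$. This gives the following two facts.
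\begin{itemize}
\item[(V1)] The commutant of $V_n$ in $V_{n+1}$ contains $\C(1-q_n)\oplus M_{(n+1)!}$ unitally, where $1-q_n$ is the projection onto $\xi_n$. We have $\tau_V(1-q_n)\to0$, and $m[1-q_n]\leq3[1]$ whenever $m\leq(n+1)!$.
\item[(V2)] Let $Q$ be the projection over $V_0$ given by $\eta_0\oplus\eta_0$. Then $4[1]\leq3[Q]$, but $[1]\not\leq[Q]$ in $V$.
\end{itemize}
For the last assertion, note that the image of $Q$ over $X_n$ is $\bigoplus_{i\leq n}\eta_i^{\oplus d_i}$. Its Euler class is nonzero, whereas $\xi_n$ has a trivial line bundle as a summand.

\begin{Claim}[A]
The data in (\ref{it:group}) exist.
\end{Claim}

We start with Theorem~\ref{thm:groups}. Condition (\ref{it:section}) holds whenever $H$ is not totally disconnected, by the classical flow box argument. Indeed, $H$ then has a non-trivial one-parameter subgroup $h$. Choose $s>0$ and a real $f\in C_c(G)$ with $f(h(s))>f(e)$, and set $\phi(g)=\int_0^sf(gh(t))\,dt$. The derivative of $t\mapsto\phi(gh(t))$ is $f(gh(t+s))-f(gh(t))$. So there are a compact neighborhood $U$ of $e$ and $\delta>0$ such that this function is strictly increasing on $[-\delta,\delta]$ for all $g\in U$. Set $S=\{g\in U:\phi(g)=\phi(e)\}$. The sets $Sh(t)$, $0\leq t\leq\delta$, are pairwise disjoint. By the intermediate value theorem, $Sh(\R)$ is a neighborhood of $e$.

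In case (iii), let $\Gamma$ be a countable dense amenable subgroup, and take $Y=\Lambda=S=\{e\}$. The $h_i$ exist because $G$ is not discrete.

If $G$ is compact, take $Y=G$ and $\Lambda=\{e\}$. If $G$ is not totally disconnected, let $\Gamma=h(\mathbb{Q})$ for a non-trivial one-parameter subgroup $h$. Otherwise $G$ is profinite. Let $\Gamma$ be a countably infinite abelian subgroup, which exists by \cite{Zelmanov}, and let $S$ be the image of a continuous section of $G\to G/H$.

Suppose next that $G$ has a closed cocompact normal subgroup $M$ which is amenable as a discrete group and is not totally disconnected. Choose a countable dense subgroup $\Lambda_0$ of $G$ such that $\Gamma=\Lambda_0\cap M$ is dense in $M$. Take $Y=\{e\}$, and $\Lambda=\Lambda_0\cap U$ for a relatively compact open neighborhood $U$ of $e$ with $UM=G$. This covers the non-compact groups in (ii). For those, the connected solvable radical is cocompact (\cite[Theorem 3.8]{Paterson}), and we take it as $M$.

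In case (i), let $R$ be the radical of the identity component $G_0$. Then $G_0/R$ is compact and semisimple. Let $M$ be the kernel of the adjoint action of $G$ on the Lie algebra of $G_0/R$. The image of this action is an open subgroup of a compact group, so $M$ is cocompact. The identity component of $M$ is $R$, and $M/R$ is discrete and amenable. Hence $M$ is amenable as a discrete group. If $R\neq\{e\}$, the previous paragraph applies. If $R=\{e\}$, then $G_0$ is compact, $M$ is discrete and centralizes $G_0$, and $MG_0$ has finite index. Let $T$ be a maximal torus of $G_0$, let $\Gamma$ be generated by $M$ and the torsion elements of $T$, and take $Y=G_0$. All maximal tori of $G_0$ are conjugate in $G_0$. So we can choose a set $\Lambda\ni e$ of representatives for $G/MG_0$ which normalize $T$, and hence $\Gamma$.

We turn to Theorem~\ref{thm:universal}. Suppose $G$ is compact and connected, and take $Y=G$. Write $G$ as an inverse limit of non-trivial connected Lie quotients $G_n$. Let $\Gamma\cong\Z$ be generated by an element which has infinite order in $G_1$. Then $A=\varinjlim C(G_n)\rtimes\Z$. Each $C(G_n)\rtimes\Z$ is a $C(X)$-algebra over a compact manifold $X$. Its fibers are crossed products by minimal homeomorphisms of infinite compact manifolds, and these are $\Zh$-stable by \cite{TW}. A separable $C(X)$-algebra with finite dimensional base and $\Zh$-stable fibers is $\Zh$-stable (\cite[Theorem 4.6]{HRW}). So $A$ is $\Zh$-stable.

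Suppose finally that $G$ is abelian. Take $Y=\{e\}$, and let $\Gamma$ be a countable free abelian group mapping onto a dense subgroup of $G$. The dual of $G$ is not compact, while the dual of $\Gamma$ is. So there are characters $\chi_n$ of $G$ which tend to infinity and converge to $1$ pointwise on $\Gamma$. No subsequence is equicontinuous at $e$. After passing to a subsequence, there are therefore $\gamma_n\in\Gamma$ which tend to $e$ in $G$ and satisfy $\chi_n(\gamma_n)\to z\neq1$. The multipliers $\chi_n$ and $u_{\gamma_n}$ asymptotically commute with $A$. They give a unital homomorphism from the rotation algebra $A_z$ to the central sequence algebra $F(A)$ of \cite{Kirchberg}. By \cite[Corollary 1.13]{Kirchberg}, there is also one from $A_z^{\otimes\infty}$. Now $A_z$ is either $\Zh$-stable or subhomogeneous without characters, so $A_z^{\otimes\infty}$ is $\Zh$-stable by \cite{DT}. Thus $\Zh$ embeds unitally in $F(A)$, and $A$ is $\Zh$-stable by \cite[Proposition 4.4]{Kirchberg}. This proves Claim (A).

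\begin{Claim}[B]
For every $k$ there is a unital embedding $N_k\to V_\omega\cap V'$. In the setting of Theorem~\ref{thm:groups}, it can be chosen so that the limit of $\tau_V$ restricts to $\tau_k$.
\end{Claim}

Consider Theorem~\ref{thm:groups}. The algebra $N_k$ is nuclear, and satisfies the UCT by \cite{Tu}. So its faithful trace $\tau_k$ is quasidiagonal (\cite[Theorem A]{TWW}). After repeating terms and taking multiples, we get asymptotically multiplicative unital completely positive maps $\nu_n\colon N_k\to M_{(n+1)!}$ with $\operatorname{tr}\circ\nu_n\to\tau_k$. Regard $\chi$ as a character of the first summand of $N_k$. By (V1), the maps $x\mapsto\chi(x)(1-q_n)+\nu_n(x)$ define the required embedding.

In Theorem~\ref{thm:universal} we have $N_k=N$. We show that $J=\ker\chi$ is connective in the sense of \cite{DP}, by checking that its primitive ideal space has no non-empty compact open subset. Suppose that $I\subseteq J$ is a nonzero ideal with compact primitive ideal space. Then there is $a\in I_+$ such that $(a-1)_+$ generates $I$. Any homomorphism $\pi$ on $N$ either vanishes on $I$ or satisfies $\|\pi(a)\|>1$. So vanishing on $I$ is invariant under homotopy.

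The maps $\zeta\mapsto t\zeta$ give a homotopy from $\id_N$ to a map which factors through the quotient $C(Y)\rtimes\Gamma$. Hence the image $I_0$ of $I$ in this quotient is nonzero. The dual of $\Gamma$ is path connected, so by the same principle $I_0$ is invariant under the dual action. Thus $I_0=C_0(U)\rtimes\Gamma$ for a non-empty invariant open set $U\subseteq Y$, and $e\notin U$. The action on $Y$ is isometric for a bi-invariant metric. So $U$ is the increasing union of the invariant open sets $\{y:\operatorname{dist}(y,Y\setminus U)>1/n\}$. By compactness $U$ equals one of them, and is therefore closed. This contradicts the connectedness of $Y$.

By \cite[Theorem A]{Gabe-AF}, a separable exact $C^*$-algebra whose primitive ideal space has no non-empty compact open subset embeds in the cone $E=C_0(0,1]\otimes\mathcal{O}_2$. As $J$ is not unital, it remains to embed $E$ in $V_\omega\cap V'$.

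The algebra $V_\omega\cap V'$ is not subhomogeneous, by \cite{AK}. By Glimm's lemma (\cite[Proposition 4.10]{KR}) and functional calculus, for every $m$ there is a homomorphism $\phi_m\colon C_0(0,1]\otimes M_m\to V_\omega\cap V'$ with $\|\phi_m(f)\|\geq\|f(1)\|$ for all $f$. By \cite{Voiculescu}, there are asymptotically multiplicative and asymptotically isometric completely positive contractions $\nu_n\colon E\to M_{m_n}$. Define $\delta\colon E\to C_0(0,1]\otimes E$ by $\delta(x)(s)(t)=x(st)$. The maps $\phi_{m_n}\circ(\id\otimes\nu_n)\circ\delta$ are again asymptotically multiplicative and asymptotically isometric. A diagonal argument gives the embedding, and proves Claim (B).

\begin{Claim}[C]
Let $b\in C_+$ be full, let $x\in C_+$, let $\F\subseteq C$ be finite, and let $l\in\N$ and $\ep>0$. Then there are a completely positive contractive order zero map $\varphi\colon M_l\to C$ and $r\in C$ such that
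\[
\|x(1-\varphi(1))x-r^*br\|<\ep\qquad\text{and}\qquad\|[\varphi(z),y]\|<\ep
\]
for all $y\in\F$ and all contractions $z\in M_l$.
\end{Claim}

Choose $h\in C_c(G)$ with $0\leq h\leq1$ such that $1\otimes h$ acts almost as a unit on $\F\cup\{x\}$.

In the setting of Theorem~\ref{thm:universal}, there is an isomorphism $C\to C\otimes\Zh$ which is approximately unitarily equivalent to the first factor embedding. So it suffices to find $\varphi$ and $r$ in $C\otimes\Zh$, for data in $C\otimes1$. Choose $m$ with $[1\otimes h]\leq m[b]$. The dimension drop subalgebras of $\Zh$ give an order zero map $\varphi_0\colon M_l\to\Zh$ with $m[1-\varphi_0(1)]\leq[1]$. Set $\varphi=1\otimes h\otimes\varphi_0$. Then $x(1-\varphi(1))x$ is close to $x\big(1\otimes h\otimes(1-\varphi_0(1))\big)x$, which is Cuntz below $b\otimes1$.

In the setting of Theorem~\ref{thm:groups}, we first find $a_0\in C_c(G)_+$ and $c\in\N$ with the following property:
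\begin{equation}\label{eq:div}
\text{for every $d$ there is $a\in C_c(G)_+$, full in $A$, with $d[a]\leq c[a_0]$ in $A$.}
\end{equation}
By (\ref{it:section}) and cocompactness, finitely many translates $g_1SH,\ldots,g_cSH$ cover $G$. Let $a_0$ be equal to $1$ on a neighborhood of the closure of $\bigcup_{i,j}g_jSh_i$. Given $d$, choose $\gamma_1,\ldots,\gamma_d\in\Gamma$ close to $h_1,\ldots,h_d$, and an open set $W\supseteq S$, such that the sets $W\gamma_i$ are pairwise disjoint and $a_0=1$ on each $g_jW\gamma_i$. Take $f\in C_c(W)_+$ with $f=1$ on $S$, and set $a=\sum_j\alpha_{g_j}(f)$. The open support of $a$ meets every coset $gH$, hence every $\Gamma$-orbit, so $a$ is full. Also $d[\alpha_{g_j}(f)]\leq[a_0]$ for each $j$. This proves \eqref{eq:div}.

Let $a_1\in C_c(G)_+$ be equal to $1$ on the support of $a_0$. Choose $y_1,\ldots,y_m\in C$ with $\|\sum_iy_i^*by_i-1\otimes a_1\|<\frac12$. By (V1), there is a nonzero homomorphism $\phi\colon M_c\otimes M_m\to V$ whose image commutes with $b$ and the $y_i$ as nearly as we wish. Set $t=\sum_i\phi(1\otimes e_{i1})y_i$. Then we can arrange that
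\[
\|t^*bt-\phi(1\otimes e_{11})\otimes a_1\|<\tfrac12\, .
\]
Thus $c[P\otimes a_0]\leq[b]$, where $P=\phi(e_{11}\otimes e_{11})$. Choose $m'$ with $[1]\leq m'[P]$ in $V$, and apply \eqref{eq:div} with $d=3m'$. We get a full element $a$ with
\[
3[1\otimes a]\leq3m'[P\otimes a]\leq c[P\otimes a_0]\leq[b]\, .
\]
Choose $m''$ with $[h]\leq m''[a]$. By (V1), there is a homomorphism $\varphi_0\colon M_l\to V$, as central as we wish, with $m''[1-\varphi_0(1)]\leq3[1]$. Set $\varphi=\varphi_0\otimes h$. Then $x(1-\varphi(1))x$ is close to $x\big((1-\varphi_0(1))\otimes h\big)x$, and
\[
[(1-\varphi_0(1))\otimes h]\leq m''[(1-\varphi_0(1))\otimes a]\leq3[1\otimes a]\leq[b]\, .
\]
This proves Claim (C).

\begin{Claim}[D]
The maps $\psi_k$ have the following properties.
\begin{itemize}
\item[(D1)] $\low(\psi_k(x))\to\|x\|$ for $x\in C$, and $\low(\hat\psi_k(x))=\|x\|$ for $x\in\hat C$.
\item[(D2)] There is $w\in N_k\otimes\hat A$ with $w^*w=1\otimes p_0$ and $ww^*=\hat\psi_k(p_0)$. If $G$ is compact, then $w=1\otimes p_0$ works.
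\item[(D3)] Let $x\in C$, let $\F\subseteq C$ be finite, let $\Sigma\subseteq G\setminus\{e\}$ be compact, and let $\ep>0$. There is a positive contraction $z\in1\otimes N_k\otimes A$ such that $\|z\psi_k(x)\|>\|x\|-\ep$, $\|[z,\psi_k(y)]\|<\ep$ for $y\in\F$, and $z\alpha_s(z)=0$ for $s\in\Sigma$.
\end{itemize}
\end{Claim}

For (D1), let $\sigma$ be a nonzero representation of $A$, and let $g$ lie in the support of $\sigma|_{C_0(G)}$. Represent $N$ on $L^2(\Omega)\otimes\ell^2(\Gamma)$, with $v_\gamma$ acting by the tensor product of the Koopman and regular representations. By Fell's absorption principle, $(\id\otimes\sigma)\circ\psi$ is then the regular representation induced from a representation of $C_0(G)$ whose support contains $gY$. So it weakly contains $\pi_{gy}$ for each $y\in Y$. Since $\pi_{gy}\circ\theta_\lambda\cong\pi_{gy\lambda}$, we get
\[
\|(\id\otimes\sigma)(\psi_k(x))\|\geq\sup\{\|\pi_{gy\lambda}(x)\|:y\in Y,\ \lambda\in F_k\}\, .
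\]
The set $O=\{g':\|\pi_{g'}(x)\|>\|x\|-\ep\}$ is non-empty, open and right $\Gamma$-invariant. Hence it is right $H$-invariant. The sets $O\lambda^{-1}Y$, for $\lambda\in\bigcup_kF_k$, are open and right $H$-invariant. They cover $G$, because these $\lambda$ have dense image in $K$. As $G/H$ is compact, those with $\lambda\in F_k$ cover $G$ once $k$ is large. For such $k$ we have $\low(\psi_k(x))\geq\|x\|-\ep$.

Now let $\sigma$ be a nonzero representation of $\hat A=\K\rtimes\Gamma$. Compose $(\id\otimes\sigma)\circ\hat\psi$ with the quotient map $N\to C^*(\Gamma)$ and the regular representation of $\Gamma$. By Fell's principle, the result is the regular representation induced from $\sigma|_\K$. It is faithful, since $\K$ is simple and $\Gamma$ is amenable. This proves (D1).

For (D2), the $\lambda$-component of $\hat\psi_k(p_0)$ is the function $y\mapsto\rho(y\lambda)p_0\rho(y\lambda)^*$ in $C(Y,\K)$. Let the $\lambda$-component of $w$ be the norm continuous function $y\mapsto\rho(y\lambda)p_0$.

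For (D3), we work in the first summand of $N_k$, where $\psi_k$ is $\psi$. The image $\psi(C)$ lies in the subalgebra $V\otimes(C_0(\Omega\times G)\rtimes\Gamma)$, formed with the diagonal action. We may assume that $\F$ consists of contractions $v\otimes fu_\gamma$, with $\gamma$ in a finite symmetric set $\Gamma_0\ni e$. Choose $g$ with $\|\pi_g(x)\|>\|x\|-\ep$. Choose a finitely supported function $c\colon\Gamma\to[0,1]$ such that $|c(t\gamma)-c(t)|<\ep$ for $t\in\Gamma$ and $\gamma\in\Gamma_0$, and such that $\|c\,\pi_g(x)\|>\|x\|-\ep$. A slowly decaying function of a proper length function will do.

Set $T=\supp(c)\Gamma_0$ and $\xi=(e,\delta_e,g)\in\Omega\times G$. The points $\xi t$ have distinct $\Omega$-coordinates, and $G$ acts freely on the last coordinate. So $\xi$ has an open neighborhood $O$ such that the sets $Ot$, $t\in T$, are pairwise disjoint, and their union is disjoint from its translates by $\Sigma$. Take $f_0\in C_c(O)$ with $0\leq f_0\leq1$ and $f_0(\xi)=1$. Define $z(\eta t)=c(t)f_0(\eta)$ for $\eta\in O$ and $t\in T$, and $z=0$ elsewhere. Then $z\alpha_s(z)=0$ for $s\in\Sigma$, and $\|[z,v_\gamma\otimes u_\gamma]\|<\ep$ for $\gamma\in\Gamma_0$. The regular representation at $\xi$ sends $\psi(x)$ to $\pi_g(x)$, and sends $z$ to a function on $\Gamma$ which agrees with $c$ on $T$. This proves Claim (D).

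\begin{Claim}[E]
There is a sequence of equivariant completely positive contractions $\Phi_k\colon C\to C$, unital if $G$ is compact, with the following properties.
\begin{itemize}
\item[(E1)] The sequence is asymptotically multiplicative.
\item[(E2)] $\low(\Phi_k(x))\to\|x\|$ for $x\in C$, and $\low(\hat\Phi_k(x))\to\|x\|$ for $x\in\hat C$.
\item[(E3)] There are contractions $w_k\in\hat C$ such that $w_k^*w_k\to1\otimes p_0$ and $\hat\Phi_k(v\otimes p_0)-w_k(v\otimes p_0)w_k^*\to0$ for $v\in V$. If $G$ is compact, $w_k=1\otimes p_0$.
\item[(E4)] For every $x\in C$ there are positive contractions $z_k\in C$ such that $\|z_k\Phi_k(x)\|\to\|x\|$, $[z_k,\Phi_k(y)]\to0$ for all $y\in C$, and $z_k\alpha_s(z_k)\to0$ uniformly on compact subsets of $G\setminus\{e\}$.
\item[(E5)] In the setting of Theorem~\ref{thm:groups}, there are a faithful densely finite trace $\tau_0$ on $C$, and a set $\mathcal{T}$ containing a positive multiple of each nonzero densely finite trace on $C$, such that for $x\in C_+$ and $r>0$ we have
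\[
\sup_{\tau\in\mathcal{T}}\big|\tau((\Phi_k(x)-r)_+)-\tau_0((x-r)_+)\big|\to0\, .
\]
\end{itemize}
\end{Claim}

Fix $k$. Claim (B) gives a homomorphism $V\otimes N_k\to V_\omega$, which is injective because $V$ is simple. Apply the Choi--Effros lifting theorem and pass to a subsequence. We get unital completely positive maps $\mu_i\colon V\otimes N_k\to V$ which are asymptotically multiplicative and asymptotically isometric, and satisfy $\mu_i(v\otimes1)\to v$. In the setting of Theorem~\ref{thm:groups} we also have $\tau_V\circ\mu_i\to\tau_V\otimes\tau_k$.

Let $E$ be $A$ or $\hat A$. We claim that for $y\in V\otimes N_k\otimes E$,
\begin{equation}\label{eq:low}
\liminf_i\,\low\big((\mu_i\otimes\id)(y)\big)\geq\low(y)\, .
\end{equation}
Let $\sigma_i$ be nonzero representations of $E$, and take any free ultrafilter. The ultraproduct $\sigma$ of the $\sigma_i$ is nonzero, by the last part of (\ref{it:C}). The maps $\mu_i\otimes\sigma_i$ induce a homomorphism from $V\otimes N_k\otimes\sigma(E)$ to an ultraproduct, and it is isometric on elementary tensors. By Kirchberg's slice lemma (\cite[Lemma 4.1.9]{Rordam-book}) it is injective. So $\|(\mu_i\otimes\sigma_i)(y)\|$ converges along the ultrafilter to $\|(\id\otimes\sigma)(y)\|\geq\low(y)$. This proves \eqref{eq:low}.

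We set
\[
\Phi_k=(\mu_i\otimes\id_A)\circ\psi_k\, ,
\]
where $i=i(k)$ is large. For the first $k$ members of fixed dense sequences, we can make the errors coming from $\mu_i$ smaller than $1/k$. Then (E1) holds, and (E2) follows from (D1) and \eqref{eq:low}. We get (E3) and (E4) by applying $\mu_i\otimes\id$ to the elements $1\otimes w$ and $z$ in (D2) and (D3). Here the elements $z$ are chosen before $i(k)$.

For (E5), let $m_G$ be a right Haar measure on $G$. Let $\tau_0$ be the tensor product of $\tau_V$ with the faithful trace on $A$ induced by $m_G$. A nonzero densely finite trace on $C$ has the form $\tau_V\otimes\sigma$, and $\sigma$ restricts to a nonzero right $H$-invariant Radon measure on $G$. For $f\in C_c(G)$, the number
\[
\sigma_t(f)=\int_Y\sigma\big(f(\,\cdot\,yt)\big)\,dy
\]
depends only on the image of $t\in G$ in $K$. The measure $\int_K\sigma_t\,dt$ is right $G$-invariant, so it is a multiple of $m_G$. Let $\mathcal{T}$ consist of the traces for which it equals $m_G$. The corresponding measures $\sigma$ are uniformly bounded on each compact set. Hence for fixed $f$ the functions $t\mapsto\sigma_t(f)$ on $K$ are equicontinuous. Now
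\[
(\tau_k\otimes\sigma)(\psi_k(fu_\gamma))=\delta_{\gamma,e}\,\frac1{|F_k|}\sum_{\lambda\in F_k}\sigma_\lambda(f)\, ,
\]
and this converges to $\delta_{\gamma,e}\,m_G(f)$ uniformly on $\mathcal{T}$.

Let $C_{00}$ be a countable dense $*$-subalgebra of $C$ over $\mathbb{Q}[i]$, spanned by elements $v\otimes fu_\gamma$ with $f\in C_c(G)$. Since $Y$ and $\Lambda$ are relatively compact, for each $x\in C_{00}$ there is $h\in C_c(G)_+$ such that $1\otimes h$ is a unit for all the elements $\Phi_k(x)$. The same $h$ works for polynomials in $x$ without constant term. On the algebra of elements for which $1\otimes h$ is a unit, the traces in $\mathcal{T}$ are uniformly bounded. So by increasing $i(k)$, we can ensure that $\tau(\Phi_k(x))\to\tau_0(x)$ uniformly on $\mathcal{T}$ for all $x\in C_{00}$. By (E1) and polynomial approximation, (E5) holds for positive $x\in C_{00}$. For general $x$, use the continuity of $r\mapsto\tau_0((x-r)_+)$ on $(0,\infty)$, and the inequality
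\begin{equation}\label{eq:cut}
\tau((a-r-\delta)_+)\leq\tau((b-r)_+)\, ,
\end{equation}
which holds for any trace $\tau$, any $r\geq0$ and any positive $a,b$ with $\|a-b\|<\delta$. This proves Claim (E).

The next claim is needed only for the UCT. We write $C^\sharp=C\otimes\Oi\otimes\K$, and use the same notation for other algebras and for maps.

\begin{Claim}[F]
Suppose that $V$ satisfies the UCT. Let $\F\subseteq C^\sharp$ be finite and let $\ep>0$. There is a weakly semiprojective UCT Kirchberg algebra $L_0$ such that, for infinitely many $k$, the set $\Phi_k^\sharp(\F)$ lies within $\ep$ of the image of a homomorphism $L_0\to C^\sharp$.
\end{Claim}

The maps $\Phi_k\otimes\id$ define a homomorphism $C\otimes\Oi\to(C\otimes\Oi)_\omega$. We check that it is full, meaning that the image of each nonzero element generates the target as an ideal. Every nonzero ideal of $C\otimes\Oi$ contains $c\otimes1$ for some positive $c$ of norm one. By (E2), $(\Phi_k(c)-\frac12)_+$ is full for large $k$. Since $C\otimes\Oi$ is purely infinite, every positive contraction in it is then a limit of elements $r^*(\Phi_k(c)\otimes1)r$ with $\|r\|\leq2$. Fullness follows.

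The homomorphism remains full as a map into a suitable separable subalgebra $E_0$. So we have a full homomorphism
\[
\phi\colon C^\sharp\to E_0\otimes\K\subseteq(C^\sharp)_\omega\, .
\]
The algebra $C^\sharp$ is purely infinite with compact primitive ideal space. It therefore has a full properly infinite projection (\cite[Proposition 2.7]{PR}), and so does $E_0\otimes\K$.

We use Theorems A and B of \cite{Gabe-Oinf} in the following form. Let $E_1$ be separable, nuclear and $\Oi$-stable. Let $E_2$ be separable and stable, with a full properly infinite projection. Then every class in $KK(E_1,E_2)$ is represented by a full homomorphism, which is unique up to asymptotic unitary equivalence.

Let $L$ be the stable UCT Kirchberg algebra which is $KK$-equivalent to $C^\sharp$. There are full homomorphisms $\phi_1\colon C^\sharp\to L$ and $\phi_2\colon L\to E_0\otimes\K$ such that $\phi_1$ is a $KK$-equivalence and $KK(\phi_2\circ\phi_1)=KK(\phi)$. By uniqueness, after conjugating $\phi_2$ by a unitary, $\phi(\F)$ lies within $\ep/2$ of $\phi_2(L)$. Now $L$ is an inductive limit of UCT Kirchberg algebras with finitely generated $K$-theory (\cite[Proposition 8.4.13]{Rordam-book}), and those are weakly semiprojective (\cite{Spielberg}). Choose one of them, $L_0$, such that $\phi(\F)$ lies within $\ep$ of $\phi_2(L_0)$. Lifting $\phi_2|_{L_0}$ to homomorphisms $L_0\to C^\sharp$ proves Claim (F).

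\medskip

We can now construct $B$. We choose maps $\Psi_1,\Psi_2,\ldots$ recursively from the sequence $(\Phi_k)$. Set $\Psi_{m,n}=\Psi_{m-1}\circ\cdots\circ\Psi_n$, with $\Psi_{n,n}=\id$. Define
\[
\iota_n\colon C\to C_\infty\, ,\qquad\iota_n(x)=(\Psi_{m,n}(x))_{m\geq n}\, ,
\]
so that $\iota_n=\iota_{n+1}\circ\Psi_n$. The algebra $B$ will be the closure of $\bigcup_n\iota_n(C)$.

Consider a condition on equivariant completely positive contractions $\kappa\colon C\to E$, where $E$ is an arbitrary $C^*$-algebra with an action of $G$. We say that it \emph{holds for almost embeddings} if there are a finite set $\G\subseteq C$ and $\delta>0$ such that it holds whenever $\kappa$ is multiplicative and isometric on $\G$ to within $\delta$. Here $\G$ and $\delta$ must not depend on $E$. For example, approximate multiplicativity of $\hat\kappa$ or of $\kappa^\sharp$ on a given finite set holds for almost embeddings. For $\hat\kappa$ this is because products in $C_c(G,C)$ involve only compact subsets of $C$.

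At step $n$, after choosing $\Psi_n$, we will list finitely many conditions which hold for almost embeddings, with parameters $\G_n$ and $\delta_n$. At each later step $m$, we require $\Psi_m$ to be multiplicative and isometric to within $2^{-m}\delta_n$ on $\Psi_{m,n+1}(\G_n)$. This is possible by (E1) and (E2). The errors add up to at most $\delta_n$, so the conditions will hold for $\kappa=\iota_{n+1}$.

Fix a dense sequence $(c_i)$ in $C$ which contains a dense subset of $C_+$. Set
\[
\F_n=\{\Psi_{n,m}(c_i):m,i\leq n\}\, .
\]
Define $\hat\F_n\subseteq\hat C$ and $\F_n^\sharp\subseteq C^\sharp$ in the same way, and fix a dense sequence $(v_i)$ in $V$.

We also construct partial isometries $W_n\in\hat C$ with $W_n^*W_n=1\otimes p_0$, starting with $W_1=1\otimes p_0$. Set $j_n(v)=W_n(v\otimes p_0)W_n^*$. By (E1) and (E3), for large $k$ the element $W'=\hat\Phi_k(W_n)w_k$ satisfies $W'^*W'\approx1\otimes p_0$ and $W'(v\otimes p_0)W'^*\approx\hat\Phi_k(j_n(v))$. So if $\Psi_n=\Phi_k$ with $k$ large, a small perturbation of $W'$ gives $W_{n+1}$ with
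\begin{equation}\label{eq:j}
\|\hat\Psi_n(j_n(v_i))-j_{n+1}(v_i)\|<2^{-n}\qquad\text{for }i\leq n\, .
\end{equation}
If $G$ is compact, we take $W_n=1\otimes p_0$ for all $n$.

Here are the conditions for step $n$. Each holds for almost embeddings as soon as $\Psi_n=\Phi_k$ with $k$ large enough, except that for (R5) we have to take one of the infinitely many $k$ given by Claim (F). We write $\bar y=\kappa(\Psi_n(y))$ for $y\in C$, and similarly for $y\in\hat C$ or $y\in C^\sharp$.

\begin{itemize}
\item[(R1)] \emph{The map $\kappa$ is multiplicative to within $1/n$ on $\Psi_n(\F_n)$, and so is $\hat\kappa$ on $j_{n+1}(v_1),\ldots,j_{n+1}(v_n)$.}

\item[(R2)] \emph{Let $y,t\in\F_n$ with $y$ positive and nonzero. If $\pi$ is a representation of $E$ with $\|\pi(\bar y)\|\leq\frac12\|y\|$, then $\|\pi(\bar t)\|\leq1/n$. The same holds for $\hat\F_n$ and $\hat E$.}

By (E2), we may assume that $(\Psi_n(y)-\frac12\|y\|)_+$ is full. If the condition did not hold for almost embeddings, an ultraproduct of counterexamples would give a nonzero homomorphism which vanishes on this full element.

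\item[(R3)] \emph{Let $x,y\in\F_n$ be positive with $y\neq0$, and let $l\leq n$. There are a completely positive contractive order zero map $\varphi\colon M_l\to E$ and $r\in E$ such that}
\[
\big\|\bar x(1-\varphi(1))\bar x-r^*(\bar y-\tfrac12\|y\|)_+r\big\|<1/n\, ,
\]
\emph{and $\|[\varphi(z),\bar t\,]\|<1/n$ for $t\in\F_n$ and contractions $z\in M_l$.}

Apply Claim (C) with $b=(\Psi_n(y)-\frac12\|y\|)_+$, and then apply $\kappa$. The composition of $\kappa$ with an order zero map on $M_l$ is close to an order zero map, by projectivity of the cone over $M_l$.

\item[(R4)] \emph{For $y\in\F_n$ there is a positive contraction $z\in E$ with $\|z\bar y\|>\|y\|-1/n$ and $\|[z,\bar t\,]\|<1/n$ for $t\in\F_n$, such that the product of $z$ with its translate by any $s\in\Sigma_n$ has norm less than $1/n$.}

Here $(\Sigma_n)$ is a fixed increasing sequence of compact sets with union $G\setminus\{e\}$. Take $z=\kappa(z_k)$, with $z_k$ as in (E4).

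\item[(R5)] (If $V$ satisfies the UCT.) \emph{The elements $\bar y$, for $y\in\F_n^\sharp$, lie within $1/n$ of a subalgebra of $E^\sharp$ which satisfies the UCT.}

Compose the homomorphism $L_0\to C^\sharp$ from Claim (F) with $\kappa^\sharp$. By weak semiprojectivity, the result is close to a homomorphism on a given finite set. The image of that homomorphism is zero or isomorphic to $L_0$.

\item[(R6)] (For Theorem~\ref{thm:groups}.) \emph{Let $\delta\in\{1,\frac12,\ldots,\frac1n\}$, and let $y,y'\in\F_n$ be positive of norm greater than $2\delta$. Set $t=\tau_0((y-2\delta)_+)/\tau_0((y'-2\delta)_+)$. Then every trace $\tau$ on $E$ satisfies}
\[
\tau((\bar y-3\delta)_+)\leq(1+\delta)\,t\,\tau((\bar y'-\delta)_+)\, .
\]

By (E2) and (E5), we may assume that $b'=(\Psi_n(y')-2\delta)_+$ is full, and that with $b=(\Psi_n(y)-2\delta)_+$ we have $\tau(b)<(1+\delta)t\,\tau(b')$ for all nonzero densely finite traces $\tau$ on $C$. Suppose that there are counterexamples $(\kappa_i,\tau_i)$ with $(\kappa_i)$ asymptotically multiplicative. Scale $\tau_i$ so that the left side above is at least $1$ and the right side is at most $1$. The formula $\tau(x)=\sup_{r>0}\lim_\omega\tau_i((\kappa_i(x)-r)_+)$ defines a trace on $C$ (compare \cite[Definition 2.1]{Szabo}). It satisfies $\tau(b)\geq1\geq(1+\delta)t\,\tau(b')$. Being finite on a full element, it is densely finite. This is a contradiction.
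\end{itemize}

This completes the recursion. We have $\bar y=\iota_n(y)$ when $\kappa=\iota_{n+1}$. The sets $\iota_n(\F_n)$ increase and have dense union in $B$. By (R1), $B$ is a separable $C^*$-subalgebra of $C_\infty$, and it is the generalized inductive limit of the system $(C,\Psi_n)$. The images of the positive elements of the sets $\F_n$ are dense in $B_+$. The maps $\iota_n$ are equivariant, so $\alpha$ induces a continuous action $\beta$ on $B$. We may therefore use (R1)--(R6) with $E=B$. Set $D=B\rtimes_\beta G$. The sets $\hat\iota_n(\hat\F_n)$ and $\iota_n^\sharp(\F_n^\sharp)$ have the same density properties in $D$ and $B^\sharp$. By (R4), $B\neq0$. If $G$ is compact then $B$ is unital. We check the remaining assertions in turn.

\emph{Nuclearity.} A generalized inductive limit of nuclear $C^*$-algebras with completely positive contractive connecting maps is nuclear. See \cite[Proposition 5.1.3]{BK}, or the Ozawa--Sato criterion stated in \cite[Theorem 2.12]{CW}.

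\emph{Simplicity.} Let $\pi$ be a representation of $B$ which vanishes on a positive element $b$ of norm one. For all large $n$ there is a positive $y\in\F_n$ with $\|\iota_n(y)-b\|<\frac14$. Then $\|y\|>\frac34$ and $\|\pi(\iota_n(y))\|<\frac12\|y\|$. By (R2), $\|\pi(\iota_n(t))\|\leq1/n$ for all $t\in\F_n$. Hence $\pi=0$. The same argument applies to $D$.

\emph{Outerness.} Let $s\neq e$, and let $a$ be a nonzero element of some $\iota_m(\F_m)$. By (R4) there is a central sequence of positive contractions $z_n\in B$ with $\|z_na\|\to\|a\|$ and $z_n\beta_s(z_n)\to0$. If $\beta_s$ were implemented by a unitary multiplier, we would have $(\beta_s(z_n)-z_n)a\to0$. Then $z_n^2a\to0$, which is false. In particular, $B$ is not elementary.

\emph{$\Zh$-stability.} Let $b\in B_+$ have norm one, and choose $y$ as in the proof of simplicity. Then $(\iota_n(y)-\frac12\|y\|)_+\precsim b$. So (R3) gives, for any $x\in B_+$, $l\in\N$ and $\ep>0$, completely positive contractive order zero maps $\varphi\colon M_l\to B$, as central as we wish, with
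\[
(x(1-\varphi(1))x-\ep)_+\precsim b\, .
\]
This is the definition of tracial $\Zh$-stability. By the main theorem of \cite{CLS}, a simple separable nuclear tracially $\Zh$-stable $C^*$-algebra is $\Zh$-stable.

\emph{The UCT.} Suppose that $V$ satisfies the UCT. By (R5), the separable nuclear algebra $B^\sharp$ is locally approximated by subalgebras satisfying the UCT. By \cite[Theorem 1.1]{Dadarlat}, it satisfies the UCT. So does $B$, which is $KK$-equivalent to it.

\emph{The splitting.} By \eqref{eq:j}, the limit $j(v)=\lim_n\hat\iota_n(j_n(v))$ exists for every $v\in V$. By (R1), $j\colon V\to D$ is a homomorphism. Set $p=j(1)$. If $G$ is compact, $p$ is the averaging projection, and $pDp\cong B^\beta$.

For $x\in C_c(G,C)$, dominated convergence gives
\[
\limsup_m\|\hat\Psi_{m,n}(x)\|\leq\lim_m\int_G\|\Psi_{m,n}(x(s))\|\,ds=\int_G\|\iota_n(x(s))\|\,ds\, .
\]
So the formula $\Theta(\hat\iota_n(x))=(\hat\Psi_{m,n}(x))_m$ defines a contraction $L^1(G,B)\to\hat C_\infty$. It is a homomorphism, by asymptotic multiplicativity, and hence extends to $\Theta\colon D\to\hat C_\infty$. By continuity the formula holds for all $x\in\hat C$. By \eqref{eq:j} we get $\Theta(j(v))=(j_m(v))_m$, and in particular $\Theta(p)=(W_mW_m^*)_m$. For $d\in pDp$ with $\Theta(d)=(d_m)_m$, use the character $\epsilon$ from (\ref{it:hatA}) to set
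\[
r(d)=\big((\id_V\otimes\epsilon)(W_m^*d_mW_m)\big)_m\in V_\infty\, .
\]
Then $r$ is a homomorphism and $r(j(v))=v$ for all $v\in V$. This finishes the proof of Theorem~\ref{thm:universal}.

\emph{Failure of comparison.} From now on we are in the setting of Theorem~\ref{thm:groups}. By (V2) we have $4[p]\leq3[j(Q)]$. If $p\precsim j(Q)$, then applying $r$ would give $1\precsim Q$ in $V_\infty$, and hence in $V$, contrary to (V2). So the Cuntz semigroup of $D$ is not almost unperforated, and $D$ does not have strict comparison. By \cite{Rordam-Z}, $D$ is not $\Zh$-stable.

\emph{The trace.} The algebra $C$ has a faithful densely finite trace, so it has no infinite projection. Then neither does $B\subseteq C_\infty$. Being simple, nuclear, $\Zh$-stable and not purely infinite, $B$ has a nonzero densely finite trace (\cite{Rordam-Z}).

Let $\tau$ and $\tau'$ be two such traces, and let $b$ and $b'$ be nonzero positive elements of the Pedersen ideal of $B$. Let $\delta=1/l$ be small. Choose $n\geq l$ and positive $y,y'\in\F_n$ whose images under $\iota_n$ are within $\delta$ of $b$ and $b'$. Apply (R6) to $(y,y',\tau)$ and to $(y',y,\tau')$, use \eqref{eq:cut}, and multiply. This gives
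\[
\tau((b-4\delta)_+)\,\tau'((b'-4\delta)_+)\leq(1+\delta)^2\,\tau(b')\,\tau'(b)\, .
\]
Letting $\delta\to0$, and then exchanging $b$ and $b'$, we get $\tau(b)\tau'(b')=\tau(b')\tau'(b)$. So $\tau$ and $\tau'$ are proportional. This finishes the proof of Theorem~\ref{thm:groups}.
\end{proof}

Several problems remain open.

\begin{qst}\label{q:all}
Does the conclusion of Theorem~\ref{thm:groups} hold for every non-discrete amenable group? The proof applies to any amenable group which has the data (a)--(d) in item (\ref{it:group}). For a general totally disconnected amenable group, we do not know how to find a suitable subgroup $\Gamma$, or what could replace it.
\end{qst}

\begin{qst}
Does $SL_2(\R)$ have an amenable action on a classifiable $C^*$-algebra whose crossed product is simple but not $\Zh$-stable?
\end{qst}

\begin{qst}
For which non-compact groups can the algebra $B$ in Theorem~\ref{thm:groups} be chosen to be unital? Can one take $B=\Zh$ when $G=SU(2)$?
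\end{qst}

\begin{rmk}\label{rmk:flows}
For $G=\R$ one can make $B$ unital, as asked in \cite{Hirshberg}. Take $\Gamma=\Z+\sqrt2\,\Z$. Then $A$ is stably isomorphic to a rotation algebra and contains a nonzero projection. If $\iota_1$ is multiplicative and isometric enough, then $B$ contains a nonzero projection too, and we may take it in the domain of the generator of $\beta$. After an inner perturbation of the generator, this projection is invariant. The flow on the corresponding corner is outer, and its crossed product is Morita equivalent to $B\rtimes_\beta\R$.
\end{rmk}

\begin{rmk}
Let $\beta$ be the action in Corollary~\ref{cor:kirchberg}. Then $\beta$ and $\beta\otimes\id_{\Oi}$ are $KK^G$-equivalent outer actions on isomorphic Kirchberg algebras. Both crossed products are simple and traceless, but only the second is purely infinite, so the actions are not cocycle conjugate. Thus the hypothesis of isometric shift absorption in the classification theorem of \cite{GS} cannot be replaced by these conditions, for any non-trivial compact connected group. See \cite{Izumi} for the relation between that hypothesis and pure infiniteness of the fixed point algebra.
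\end{rmk}

\end{document}
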